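\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\mA}{\mb{A}}
\newcommand{\mB}{\mb{B}}
\newcommand{\mG}{\mb{G}}
\newcommand{\mH}{\mb{H}}
\newcommand{\mU}{\mb{U}}
\newcommand{\mSigma}{\mb{\Sigma}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\nT}{n_{\mathrm{T}}}
\newcommand{\nS}{n_{\mathrm{S}}}
\newcommand{\nR}{n_{\mathrm{R}}}
\newcommand{\PhiT}{\mb{\Phi}_{\mathrm{T}}}
\newcommand{\PhiS}{\mb{\Phi}_{\mathrm{S}}}
\newcommand{\PhiR}{\mb{\Phi}_{\mathrm{R}}}
\newcommand{\defeq}{\triangleq}
\DeclareMathOperator{\rk}{rk}
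\DeclareMathOperator{\dist}{dist}

\title{Diversity-Multiplexing Tradeoff of Double Scattering MIMO
Channels: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diversity-multiplexing tradeoff (DMT) of the double scattering
MIMO channel is known in closed form. Yang and Belfiore derived it
from the eigenvalue densities of correlated Wishart matrices. In this
paper, their theorem is proved without any eigenvalue density, for all
numbers of antennas and scatterers and all correlation matrices. The
Gram--Schmidt procedure shows what it costs to lower the numerical
rank of a matrix by a Gaussian factor. The DMT then follows from
Jensen's inequality and the minimization of a quadratic in one integer
variable.
\end{abstract}

\section{Introduction and Problem Description}

At high SNR, the rate and the reliability of a multiple antenna link
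are related by the diversity-multiplexing tradeoff (DMT) of Zheng and
Tse~\cite{ZT}. In the double scattering model~\cite{Gesbert}, the
channel matrix is a product of two Gaussian matrices. Yang and
Belfiore~\cite{YB} found the DMT of this model and showed that it is a
symmetric function of the numbers of transmit antennas, scatterers and
receive antennas.

Their proof conditions on one factor and uses the eigenvalue density
of a correlated Wishart matrix. It needs the asymptotics of two
determinants with exponential entries, a limiting form of the density,
Laplace's method, and an optimization over two interleaved families of
exponents, in three cases according to the dimensions. The same
approach is extended to more factors in~\cite{YBhop}; such products
are also studied in~\cite{Taricco}.\footnote{Only the abstract
of~\cite{Taricco} was available to us.} The probability that the whole
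product is small, which corresponds to zero multiplexing gain, has
recently been analyzed by Tian~\cite{Tian}, using the Meijer-$G$ joint
density, and by Treisman~\cite{Treisman}, using the Wishart density.
The answer itself has a simple meaning: at integer multiplexing gains,
it counts the equations needed to lower the rank of the
product~\cite{YBhop,LR}. It is therefore natural to ask: \emph{can
this count be turned directly into a proof?}

We show that it can. The mutual information is, in effect, the
numerical rank of the channel averaged over all thresholds, and the
count can be made at each threshold separately. One lemma about a
single Gaussian factor makes this precise, and we apply it twice. No
eigenvalue density, Laplace's method or case distinction is needed,
and the DMT of the Rayleigh channel is not assumed.

Several ingredients are borrowed. The independence of Gram--Schmidt
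coordinates goes back to Bartlett~\cite{Bartlett}. Column
pivoting~\cite{BG} is known to reveal the singular values up to
constants~\cite{GE}, and ordered triangular decompositions have been
used for the DMT of single scattering channels~\cite{Slock,JV}. A
lower bound for products from an event in Bartlett coordinates appears
in~\cite{Tian}. The minimization over the intermediate rank is the
recursive description of the DMT in~\cite{YBhop}, and a cost that
interpolates linearly between codimensions appears in~\cite{Treisman}.
Our contribution is the threshold-by-threshold count of
Lemma~\ref{lem:hop}, which is uniform in the other factor, and the
short proof that results from it.

Boldface letters denote vectors and matrices, $[\cdot]^\dag$ is the
conjugate transpose, and $(x)^+\defeq\max\{0,x\}$. A matrix is
\emph{standard Gaussian} if its entries are i.i.d.\ $\CN(0,1)$. The
squared singular values of $\mA$, continued by zeros, are
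$\lambda_1(\mA)\geq\lambda_2(\mA)\geq\cdots$, and
$D_\rho(\mA)\defeq\det(\Id+\rho\mA\mA^\dag)$. The letters $c$ and $K$
stand for positive constants that depend only on the dimensions and
may change from line to line. We write $P\doteq\SNR^{-d}$ if
$\log P/\log\SNR\to-d$ as $\SNR\to\infty$.

Section~\ref{sec:model} gives the model and states the lemma.
Section~\ref{sec:product} treats uncorrelated factors, and
Section~\ref{sec:general} the general channel.
Section~\ref{sec:conclusion} concludes, and the Appendix contains the
proof of the lemma.

\section{System Model and Preliminaries}
\label{sec:model}

\subsection{Channel Model}

The $(\nT,\nS,\nR)$ double scattering channel is
\begin{equation}\label{eq:model}
 \mb{y}=\sqrt{C\,\SNR}\,\mH\mb{x}+\mb{z},\qquad
 \mH\defeq\PhiR^{1/2}\mH_2\PhiS^{1/2}\mH_1\PhiT^{1/2}.
\end{equation}
Here $\mH_2\in\CC^{\nR\times\nS}$ and $\mH_1\in\CC^{\nS\times\nT}$ are
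independent standard Gaussian matrices, $\mb{z}\sim\CN(0,\Id)$, and
$C>0$ is any normalization constant. The correlation matrices $\PhiT$,
$\PhiS$, $\PhiR$ are fixed and positive definite. Singular ones are
treated at the end of Section~\ref{sec:general}.

\subsection{Numerical Rank}

\begin{definition}[Rank at level $t$]
Fix $\rho\geq3$. For $0<t<1$, let
\[
 \rk_t(\mA)\defeq\#\{i:\lambda_i(\mA)>\rho^{-t}\}.
\]
A \emph{profile} is a non-decreasing function
$p:(0,1)\to\{0,1,2,\ldots\}$; an example is $t\mapsto\rk_t(\mA)$. We
write $\mA\prec p$ if $\lambda_1(\mA)\leq1$ and $\rk_t(\mA)\leq p(t)$
for all $t$.
\end{definition}

Summing the lengths of the intervals on which the $\lambda_i$ are
counted gives
\[
 \rho^{\int_0^1\rk_t(\mA)\,dt}
 =\prod_i\min\bigl\{\rho,\max\{1,\rho\lambda_i(\mA)\}\bigr\}.
\]
Comparing factor by factor, we obtain, for every $\delta>0$,
\begin{align}
 D_\rho(\mA)&\geq\rho^{\int_0^1\rk_t(\mA)\,dt},\label{eq:detlow}\\
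 D_{\delta\rho}(\mA)&\leq
 (1+\delta)^{\operatorname{rank}\mA}\,\rho^{\int_0^1p(t)\,dt}
 \qquad\text{if }\mA\prec p.\label{eq:detup}
\end{align}

The $n\times q$ matrices of rank $p$ have codimension $(n-p)(q-p)$.
This motivates the definition, for two profiles $p$ and $q$,
\[
 \varepsilon_n(p,q)\defeq
 \int_0^1\bigl(n-p(t)\bigr)\bigl(q(t)-p(t)\bigr)\,dt.
\]
The next lemma says that $\varepsilon_n(p,q)$ is the exponent paid for
lowering the profile from $q$ to $p$.

\begin{lemma}[One Gaussian factor]\label{lem:hop}
Let $\mG\in\CC^{n\times l}$ be standard Gaussian and let $\mB$ be a
fixed matrix with $l$ rows. The following hold with $c$ and $K$
depending only on $n$ and $l$.
\begin{enumerate}
\item[(a)] If $p(t)\defeq\rk_t(\mG\mB)$ and $q(t)\defeq\rk_t(\mB)$,
then
\[
 \EE\,\rho^{\varepsilon_n(p,q)}\leq K(\ln\rho)^{nl}.
\]
\item[(b)] If $p,q$ are fixed bounded profiles with
$p\leq\min\{n,q\}$ and $\mB\prec q$, then
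\[
 \Prob\{\mG\mB\prec p\}\geq c\,\rho^{-\varepsilon_n(p,q)}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{Diversity-Multiplexing Tradeoff}

As in~\cite{YB}, and following~\cite{ZT}, the DMT is identified with
the exponent of the outage probability.

\begin{definition}[DMT]\label{def:dmt}
The channel \eqref{eq:model} has diversity gain $d(r)$ at multiplexing
gain $r$ if
\[
 \Prob\{D_{C\,\SNR}(\mH)\leq\tau\}\doteq\SNR^{-d(r)},
\]
where $\tau=\SNR^r$ for $r>0$. For $r=0$, the rate is fixed and
positive, so that $\tau>1$ is a constant.
\end{definition}

\section{Diversity-Multiplexing Tradeoff of Rayleigh Product Channels}
\label{sec:product}

We first take the three correlation matrices to be identities.

\begin{theorem}[Yang and Belfiore~\cite{YB}]\label{thm:product}
Let $\mH=\mH_2\mH_1$, where $\mH_2\in\CC^{n\times l}$ and
$\mH_1\in\CC^{l\times m}$ are independent and standard Gaussian. Let
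$M\leq N\leq L$ be the numbers $m,n,l$ in increasing order, and put
$\Delta\defeq L-N$. The DMT is the piecewise-linear function $d$ on
$[0,M]$ that interpolates the values
\begin{equation}\label{eq:d}
 d(k)=(M-k)(N-k)
 -\left\lfloor\frac{[(M-\Delta-k)^+]^2}{4}\right\rfloor,
 \qquad k=0,\ldots,M.
\end{equation}
\end{theorem}

\begin{remark}
We prove two bounds at finite SNR. For $\rho\geq3$, $\delta>0$ and
$0\leq r\leq M$,
\begin{align}
 \Prob\{D_\rho(\mH)\leq\rho^r\}
 &\leq K(\ln\rho)^{l(m+n)}\rho^{-d(r)},\label{eq:upper}\\
 \Prob\{D_{\delta\rho}(\mH)\leq(1+\delta)^M\rho^r\}
 &\geq c\,\rho^{-d(r)}.\label{eq:lower}
\end{align}
They extend trivially to $r>M$ with $d(r)\defeq0$, and they imply the
theorem. Indeed, take $\rho=C\,\SNR$ in \eqref{eq:upper}. Take
$\rho=C\,\SNR/\delta$ in \eqref{eq:lower}, with $\delta$ fixed so that
$(1+\delta)^M\leq\tau$ at high SNR. In each case the threshold $\tau$
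of Definition~\ref{def:dmt} corresponds to an exponent $r'\geq0$ that
tends to $r$, and $d$ is continuous.
\end{remark}

Since $D_\rho(\mH)=D_\rho(\mH^\dag)$, we may assume $n\leq m$. Then
$L=\max\{l,m\}$, and the numbers $n$ and $\min\{l,m\}$ are $M$ and $N$
in some order.

\subsection{The Rank Count}

The cost of rank $q$ after the first factor and rank $k$ after the
second is
\[
 F(k,q)\defeq(l-q)(m-q)+(n-k)(q-k).
\]
Substituting $q=\min\{l,m\}-j$ gives
\[
 F(k,q)=(M-k)(N-k)-j\,(M-\Delta-k-j).
\]
For an integer $x$, the maximum of $j(x-j)$ over the integers $j\geq0$
is $\lfloor(x^+)^2/4\rfloor$, attained at $j=\lfloor x^+/2\rfloor$.
Hence, for $k=0,\ldots,M$ and every integer $q\leq\min\{l,m\}$,
\begin{equation}\label{eq:min}
 F(k,q)\geq d(k)=F(k,q_k),\qquad
 q_k\defeq\min\{l,m\}
 -\left\lfloor\frac{(M-\Delta-k)^+}{2}\right\rfloor.
\end{equation}
Note that $q_k$ is non-decreasing in $k$ and that
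$k\leq q_k\leq\min\{l,m\}$. Moreover, for $0\leq k<M$,
\[
 d(k)-d(k+1)=M+N-2k-1
 -\left\lfloor\frac{(M-\Delta-k)^+}{2}\right\rfloor
\]
is positive and decreasing in $k$. So $d$ is decreasing and convex on
$[0,M]$.

\subsection{The Upper Bound on the Outage Probability}

Let $q(t)\defeq\rk_t(\mH_1)\leq\min\{l,m\}$ and
$p(t)\defeq\rk_t(\mH)\leq M$. Regarding $m=\rk_t(\Id_m)$ as a constant
profile, put
\[
 S\defeq\varepsilon_l(q,m)+\varepsilon_n(p,q)
 =\int_0^1F\bigl(p(t),q(t)\bigr)\,dt.
\]
Apply Lemma~\ref{lem:hop}(a) to $(\mG,\mB)=(\mH_2,\mH_1)$,
conditionally on $\mH_1$, and then to $(\mG,\mB)=(\mH_1,\Id_m)$. This
gives $\EE\,\rho^S\leq K(\ln\rho)^{l(m+n)}$.

If $D_\rho(\mH)\leq\rho^r$, then $\int_0^1p(t)\,dt\leq r$ by
\eqref{eq:detlow}. By \eqref{eq:min} and Jensen's inequality,
\[
 S\geq\int_0^1d\bigl(p(t)\bigr)\,dt
 \geq d\left(\int_0^1p(t)\,dt\right)\geq d(r).
\]
Markov's inequality, $\Prob\{S\geq d(r)\}\leq\rho^{-d(r)}\EE\,\rho^S$,
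now yields \eqref{eq:upper}.

\subsection{The Lower Bound on the Outage Probability}

We choose fixed profiles for which the last chain of inequalities is
tight:
\[
 p(t)\defeq\lfloor r+t\rfloor,\qquad q(t)\defeq q_{p(t)}.
\]
If $r=k+\theta$ with $k$ an integer and $0\leq\theta<1$, then $p$
equals $k$ on an interval of length $1-\theta$ and $k+1$ on the rest.
Therefore $\int_0^1p(t)\,dt=r$ and, by \eqref{eq:min},
\[
 \varepsilon_l(q,m)+\varepsilon_n(p,q)
 =\int_0^1d\bigl(p(t)\bigr)\,dt=d(r).
\]
We have $\Id_m\prec m$, $q\leq\min\{l,m\}$ and $p\leq\min\{n,q\}$.
Apply Lemma~\ref{lem:hop}(b) to $(\mH_1,\Id_m)$, and then to
$(\mH_2,\mH_1)$ for each value of $\mH_1$ with $\mH_1\prec q$. We get
\[
 \Prob\{\mH_1\prec q,\ \mH\prec p\}
 \geq c\,\rho^{-\varepsilon_l(q,m)-\varepsilon_n(p,q)}
 =c\,\rho^{-d(r)}.
\]
On this event $D_{\delta\rho}(\mH)\leq(1+\delta)^M\rho^r$ by
\eqref{eq:detup}. This proves \eqref{eq:lower}, and with it
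Theorem~\ref{thm:product}.

\section{Diversity-Multiplexing Tradeoff of Double Scattering MIMO
Channels}
\label{sec:general}

All three correlations can be removed at once, because a correlated
Gaussian density lies between multiples of two uncorrelated ones.

\begin{proposition}\label{prop:corr}
Let the $s\defeq l(m+n)$ entries of $\mA_2\in\CC^{n\times l}$ and
$\mA_1\in\CC^{l\times m}$ form a $\CN(0,\mSigma)$ vector, and put
$P_{\mSigma}(\rho,\tau)\defeq\Prob\{D_\rho(\mA_2\mA_1)\leq\tau\}$. If
the eigenvalues of $\mSigma$ lie in $[a,b]$ with $a>0$, then
\[
 (a/b)^s\,P_{\Id}(a^2\rho,\tau)\leq P_{\mSigma}(\rho,\tau)
 \leq(b/a)^s\,P_{\Id}(b^2\rho,\tau).
\]
\end{proposition}
\begin{IEEEproof}
The density
$f_{\mSigma}(\mb{v})=\pi^{-s}(\det\mSigma)^{-1}
\exp(-\mb{v}^\dag\mSigma^{-1}\mb{v})$ satisfies
\[
 (a/b)^sf_{a\Id}\leq f_{\mSigma}\leq(b/a)^sf_{b\Id}.
\]
Integrate over the event in question. Scaling both factors by
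$\sqrt a$ scales their product by $a$, so
$P_{a\Id}(\rho,\tau)=P_{\Id}(a^2\rho,\tau)$, and likewise for $b$.
\end{IEEEproof}

The main theorem follows.

\begin{theorem}[Yang and Belfiore~\cite{YB}]\label{thm:main}
The DMT of the $(\nT,\nS,\nR)$ double scattering channel
\eqref{eq:model} is the piecewise-linear interpolation of
\eqref{eq:d}, where $M\leq N\leq L$ are the numbers $\nT,\nS,\nR$ in
increasing order.
\end{theorem}
\begin{IEEEproof}
Write $\mH=\mA_2\mA_1$ with $\mA_2=\PhiR^{1/2}\mH_2$ and
$\mA_1=\PhiS^{1/2}\mH_1\PhiT^{1/2}$. The pair $(\mA_2,\mA_1)$ is the
image of $(\mH_2,\mH_1)$ under a fixed invertible complex linear map,
so Proposition~\ref{prop:corr} applies. Up to constant factors, the
outage probability lies between those of two Rayleigh product channels
with normalizations $a^2C$ and $b^2C$. Both have exponent $d(r)$ by
Theorem~\ref{thm:product}.
\end{IEEEproof}

The floor term in \eqref{eq:d} vanishes for every $k$ exactly when
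$M-\Delta\leq1$. We thus recover the condition $L+1\geq M+N$
of~\cite{YB} for the DMT to equal that of an $M\times N$ Rayleigh
channel.

Finally, suppose that the correlation matrices are nonzero but
possibly singular. Write each as $\mU\mb{\Lambda}\mU^\dag$, where
$\mb{\Lambda}$ is positive definite and $\mU$ has orthonormal columns.
Then $\mH$ has the same nonzero singular values as
\[
 \mb{\Lambda}_{\mathrm R}^{1/2}
 \bigl(\mU_{\mathrm R}^\dag\mH_2\mU_{\mathrm S}\bigr)
 \mb{\Lambda}_{\mathrm S}^{1/2}
 \bigl(\mU_{\mathrm S}^\dag\mH_1\mU_{\mathrm T}\bigr)
 \mb{\Lambda}_{\mathrm T}^{1/2},
\]
and the matrices in parentheses are independent and standard Gaussian.
Hence, as noted in~\cite{YB}, Theorem~\ref{thm:main} holds with
$\nT,\nS,\nR$ replaced by the ranks of $\PhiT,\PhiS,\PhiR$.

\section{Conclusion}
\label{sec:conclusion}

We obtained the DMT of the double scattering channel by counting rank
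conditions at each threshold. In this proof the floor in \eqref{eq:d}
comes from the best integer choice of the intermediate rank, and the
straight segments come from the equality case of Jensen's inequality.
The argument locates the outage probability within a power of
$\ln\SNR$. Using Lemma~\ref{lem:hop} once instead of twice gives the
outage exponent of the Rayleigh channel~\cite{ZT} in the same way.

\appendix

We use two standard consequences of the Courant--Fischer
theorem~\cite{Horn}. If $\mA'$ has rank at most $k$, then
$\lambda_{k+1}(\mA)$ is at most the squared Frobenius norm of
$\mA-\mA'$. A principal minor of $\mA^\dag\mA$ of order $k$ is at most
$\lambda_1(\mA)\cdots\lambda_k(\mA)$. They give the following form of
the classical property of column pivoting.

\begin{lemma}\label{lem:pivot}
Let $\mA$ have columns $\mb{a}_1,\ldots,\mb{a}_h$, let $V_k$ be the
span of the first $k$ columns, and put
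\[
 T_k\defeq\sum_{j>k}\dist^2(\mb{a}_j,V_k),
\]
with $T_k=0$ for $k\geq h$. Then $\lambda_{k+1}(\mA)\leq T_k$ for all
$k\geq0$. If the order is \emph{greedy}, meaning that each
$\mb{a}_{k+1}$ is farthest from $V_k$ among the remaining columns,
then also $T_k\leq h^h\lambda_{k+1}(\mA)$.
\end{lemma}
\begin{IEEEproof}
Projecting the columns onto $V_k$ gives a matrix of rank at most $k$
at squared Frobenius distance $T_k$ from $\mA$. This proves the first
claim. For the second, we may assume $T_k>0$, so that $k<h$ and
$T_0\geq\cdots\geq T_k>0$. In a greedy order,
$T_i\leq h\dist^2(\mb{a}_{i+1},V_i)$. The product of these squared
distances over $i=0,\ldots,k$ is the Gram determinant of
$\mb{a}_1,\ldots,\mb{a}_{k+1}$, a principal minor of $\mA^\dag\mA$.
Using the first claim, we get
\[
 T_0\cdots T_k\leq h^{k+1}\lambda_1(\mA)\cdots\lambda_{k+1}(\mA)
 \leq h^h\,T_0\cdots T_{k-1}\,\lambda_{k+1}(\mA).
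\]
It remains to cancel $T_0\cdots T_{k-1}$.
\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Lemma~\ref{lem:hop}]
The case $\mB=\mb{0}$ is trivial. Otherwise, let
$\rho^{-\beta_1},\ldots,\rho^{-\beta_h}$, with $h\leq l$, be the
nonzero squared singular values of $\mB$, so that
$\rk_t(\mB)=\#\{j:\beta_j<t\}$. By the singular value decomposition of
$\mB$ and the unitary invariance of $\mG$, we may replace $\mG\mB$ by
the matrix $\mA$ with columns $\rho^{-\beta_j/2}\mb{g}_j$, where
$\mb{g}_1,\ldots,\mb{g}_h$ are independent $\CN(0,\Id_n)$ vectors.

\emph{Coordinates.} Fix any deterministic order of the columns, and
number the pairs $(\beta_j,\mb{g}_j)$ accordingly. For each $j$, apply
Gram--Schmidt to $\mb{g}_1,\ldots,\mb{g}_{j-1}$ followed by the
standard basis of $\CC^n$, skipping dependent vectors. Let
$x_{1j},\ldots,x_{nj}$ be the coordinates of $\mb{g}_j$ in the
resulting orthonormal basis. This basis depends only on the earlier
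columns, so the $nh$ variables $x_{ij}$ are i.i.d.\ $\CN(0,1)$. Almost
surely, for every $k<j$, its first $\min\{k,n\}$ vectors span $V_k$.
Hence
\begin{equation}\label{eq:T}
 T_k=\sum_{i>k}\sum_{j>k}\rho^{-\beta_j}|x_{ij}|^2.
\end{equation}

\emph{Counting.} For a profile $p\leq n$, let $w_{ij}\in[0,1]$ be the
length of the interval
\[
 J_{ij}\defeq\{t\in(0,1):\ \beta_j<t,\ \ p(t)<\min\{i,j\}\}.
\]
Counting the intervals that contain each $t$ gives
\begin{equation}\label{eq:count}
 \sum_{i,j}w_{ij}=\int_0^1\bigl(n-p(t)\bigr)\,\nu(t)\,dt,\qquad
 \nu(t)\defeq\#\{j>p(t):\beta_j<t\}.
\end{equation}
In every order $\nu(t)\geq(\rk_t(\mB)-p(t))^+$, with equality if
$\beta_1\leq\cdots\leq\beta_h$.

\emph{Part (a).} Here $p(t)=\rk_t(\mA)$, and \eqref{eq:count} gives
$\varepsilon_n(p,q)\leq\sum w_{ij}$ in every order. Consider a
realization for which the chosen order is greedy. For $t\in J_{ij}$,
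\eqref{eq:T} and Lemma~\ref{lem:pivot} give
\[
 \rho^{-\beta_j}|x_{ij}|^2\leq T_{p(t)}
 \leq h^h\lambda_{p(t)+1}(\mA)\leq h^h\rho^{-t}.
\]
Thus $1<\rho^{t-\beta_j}\leq h^h|x_{ij}|^{-2}$ throughout $J_{ij}$.
Since also $w_{ij}\leq1$, it follows, even if $J_{ij}$ is empty, that
\[
 \rho^{w_{ij}}\leq\varphi(x_{ij}),\qquad
 \varphi(x)\defeq1+h^h\min\{\rho,|x|^{-2}\}.
\]
For every realization, at least one of the $h!$ orders $\pi$ is
greedy. Writing $x^\pi_{ij}$ for the coordinates in the order $\pi$,
we conclude that almost surely
\[
 \rho^{\varepsilon_n(p,q)}
 \leq\sum_\pi\prod_{i,j}\varphi(x^\pi_{ij}).
\]
For each fixed $\pi$ the factors are independent, and for
$x\sim\CN(0,1)$,
\[
 \EE\min\{\rho,|x|^{-2}\}
 =\int_0^\infty\min\{\rho,1/u\}\,e^{-u}\,du\leq2+\ln\rho.
\]
As $\ln\rho\geq1$, we obtain
$\EE\,\rho^{\varepsilon_n(p,q)}\leq h!\,(4h^h\ln\rho)^{nh}
\leq K(\ln\rho)^{nl}$.

\emph{Part (b).} Take the order $\beta_1\leq\cdots\leq\beta_h$. Since
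$\mB\prec q$ and $p\leq q$, we have $\beta_1\geq0$ and $\nu\leq q-p$.
The $w_{ij}$ are now deterministic, and
$\sum w_{ij}\leq\varepsilon_n(p,q)$ by \eqref{eq:count}. Because
$1-e^{-u}\geq u/2$ on $[0,1]$, the event
\[
 |x_{ij}|^2\leq\frac{\rho^{-w_{ij}}}{nl}\qquad\text{for all }i,j
\]
has probability at least $(2nl)^{-nl}\rho^{-\varepsilon_n(p,q)}$. We
show that it implies $\mA\prec p$. First, $\lambda_1(\mA)\leq
T_0\leq1$. Next, fix $t$ and let $i,j>p(t)$. Either $t\leq\beta_j$, or
$(\beta_j,t]\subseteq J_{ij}$ because $p$ is non-decreasing. In both
cases $\beta_j+w_{ij}\geq t$. By Lemma~\ref{lem:pivot} and
\eqref{eq:T},
\[
 \lambda_{p(t)+1}(\mA)\leq T_{p(t)}
 \leq\frac1{nl}\sum_{i,j>p(t)}\rho^{-\beta_j-w_{ij}}\leq\rho^{-t},
\]
that is, $\rk_t(\mA)\leq p(t)$.
\end{IEEEproof}

\end{document}
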